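\documentclass[letterpaper]{amsart}

\usepackage{amssymb, hyperref, enumitem, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inv}{inv}
\numberwithin{equation}{section}

\title{Quasiconformal classification of quadratic Siegel Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

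\begin{document}

\begin{abstract}
We classify the locally connected Julia sets of the polynomials $e^{2\pi i\theta}z+z^2$, with $\theta$ irrational, up to quasiconformal homeomorphisms of the sphere. This answers a question of Luo--Mj--Mukherjee for the main cardioid of the Mandelbrot set. Unless the continued fraction of $\theta$ eventually has period one or two, the Julia set determines $\theta$ and has exactly two quasiconformal symmetries. In the remaining cases there are infinitely many symmetries, and a complete invariant consists of the period and an element of a free product of two finite cyclic groups. In particular, the tail of the continued fraction is an invariant, but not a complete one. The proof rests on the geometry of a single pair of touching Fatou components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
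Two compact subsets of $\widehat\C$ are \textit{quasiconformally equivalent} if a quasiconformal homeomorphism of $\widehat\C$ takes one onto the other. Throughout the paper, quasiconformal maps preserve orientation. A \textit{quasiconformal symmetry} of a set is the restriction to the set of an equivalence with itself.

Julia sets show two opposite kinds of behavior under this relation. Bonk--Lyubich--Merenkov \cite{BLM16} proved that Sierpi\'nski carpet Julia sets of postcritically finite rational maps are rigid: every equivalence between two of them is M\"obius on the Julia set. See \cite{QYZ19,GYZ26} for further rigidity theorems. The Basilica, on the other hand, has a large group of symmetries, as shown by Lyubich--Merenkov \cite{LM18}. Luo--Mj--Mukherjee \cite{LMM26} proved that the Julia set of $z^2-3/4$ is equivalent to many other Julia sets and even to limit sets of Kleinian groups. For geometrically finite Kleinian groups, Ha\"issinsky--Luo \cite{HL26} showed that the topology and the parabolic points determine the quasiconformal class of a limit set that contains no carpet.

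Much less is known when a critical point is recurrent. The basic examples are
$$P_\theta(z)=e^{2\pi i\theta}z+z^2,\qquad \theta\in(0,1)\setminus\mathbb Q,$$
which lie on the boundary of the main cardioid of the Mandelbrot set. The Julia set $J_\theta$ of $P_\theta$ is locally connected if $\theta$ has bounded type, by a theorem of Petersen \cite{Pet96}, and for almost every $\theta$, by a theorem of Petersen--Zakeri \cite{PZ04}. In these cases it is homeomorphic to the Basilica, so topology does not distinguish the parameters.

Luo--Mj--Mukherjee asked for the quasiconformal classification of the Basilica Julia sets on the boundary of the main cardioid; see the question under the heading ``Beyond geometric finiteness'' in \cite[Section 1]{LMM26}. They observed that Julia sets of bounded type are not equivalent to geometrically finite ones. Guided by renormalization, they expected the tail of the continued fraction of $\theta$ to play a role; compare McMullen's theorem on the self-similarity of Siegel disks \cite{McM98}. To our knowledge, it was not known whether two Julia sets of bounded type with different parameters can be equivalent, or whether they can fail to be.

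We give the complete classification. In locating the obstruction at a pair of touching Fatou components, we follow the work of Luo--Ntalampekos \cite{LN26} on the uniformization of geometrically finite Julia sets by Schottky sets. They reduce a global quasiconformal problem to one pair of Fatou components. When the two components touch, the dynamics at the contact point decides the problem for the pair, and conformal pullbacks make the bounds independent of the pair. Their contact points are eventually parabolic. Ours are preimages of a recurrent critical point, so their theorems do not apply, but our argument has a similar structure.

\subsection{Main results}
Let $\theta=[0;c_1,c_2,\dots]$ be the continued fraction expansion of $\theta$. We call $\theta$ \textit{exceptional of type $(\mu,\nu)$} if $c_{2n}=\mu$ and $c_{2n+1}=\nu$ for all large $n$. Exceptional numbers are quadratic irrationals, so they have bounded type and there are countably many of them. All other parameters are rigid. The results stated here are proved in Section~\ref{section:proofs}.

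\begin{theorem}\label{theorem:rigid}
Let $\theta,\theta'\in(0,1)$ be irrational. Suppose that $J_\theta$ is locally connected and that $\theta$ is not exceptional. If a quasiconformal map $\phi$ of $\widehat\C$ takes $J_\theta$ onto $J_{\theta'}$, then $\theta'=\theta$, and on $J_\theta$ the map $\phi$ agrees with the identity or with the involution $z\mapsto -e^{2\pi i\theta}-z$.
\end{theorem}

For the exceptional parameters we need an invariant. We encode $\theta$ by the infinite word
\begin{equation}\label{eq:word}
\omega=\omega_0\omega_1\omega_2\cdots=\sR^{c_1-1}\sL^{c_2}\sR^{c_3}\sL^{c_4}\cdots.
\end{equation}
If $\theta$ is exceptional of type $(\mu,\nu)$, then $\omega=u(\sL^\mu\sR^\nu)^\infty$ for a finite word $u$. Let
$$\mathcal G_{\mu,\nu}=\langle X,Y : X^\nu=Y^\mu=1\rangle .$$
Start with the pair $(\alpha,\beta)=(X,Y)$ and read $u$ from right to left. At each letter replace the pair according to the rule
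\begin{equation}\label{eq:rule}
\sL\colon(\alpha,\beta)\mapsto(\alpha\beta,\beta),\qquad \sR\colon(\alpha,\beta)\mapsto(\alpha,\alpha\beta).
\end{equation}
We define $\inv(\theta)\in\mathcal G_{\mu,\nu}$ to be the product $\alpha\beta$ of the final pair. The word $\sL^\mu\sR^\nu$ takes $(X,Y)$ to itself, so the choice of $u$ does not matter.

\begin{theorem}\label{theorem:exceptional}
Let $\theta,\theta'\in(0,1)$ be irrational and suppose that $\theta$ is exceptional. Then $J_\theta$ and $J_{\theta'}$ are quasiconformally equivalent if and only if
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\theta'$ is exceptional of the same type as $\theta$, and
\item $\inv(\theta')=\inv(\theta)$.
\end{enumerate}
Moreover, $J_\theta$ has a quasiconformal symmetry of infinite order.
\end{theorem}

\begin{corollary}\label{corollary:examples}
Let $\theta\in(0,1)$ be irrational. Then $J_\theta$ is quasiconformally equivalent to the golden mean Julia set if and only if $c_n=1$ for all large $n$. In contrast, the numbers $\sqrt2-1$, $2-\sqrt2$, $1/\sqrt2$ all have the tail $2,2,2,\dots$, and their Julia sets are pairwise inequivalent.
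\end{corollary}

Complex conjugation takes $J_\theta$ to $J_{1-\theta}$, so these results also cover orientation-reversing maps. We do not treat Julia sets that are not locally connected, which are not Basilicas. Nor do we treat the parallel question for cubic polynomials that is raised in \cite{LMM26}.

\subsection{Proof outline}
As in \cite{LN26}, we separate two tasks:
\begin{enumerate}[label=\normalfont(\Alph*)]
\item\label{task:a} describe the quasiconformal geometry at the contact point of one pair of Fatou components;
\item\label{task:b} pass to all contact points without losing control of the distortion.
\end{enumerate}

Task \ref{task:a} gives the obstruction. Two touching components leave a narrow passage between them, and smaller components are attached to its two walls. In Section~\ref{section:pairs} we show that the order in which the largest of these appear on the two walls is a quasiconformal invariant, and that this order spells the tail of $\omega$. It follows that an equivalence is piecewise affine in the linearizing coordinates of the Fatou components. In Section~\ref{section:admissible} we determine when such piecewise affine maps exist.

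Task \ref{task:a} also gives the main step of the construction. In \cite{LN26} the passage at a parabolic point is straightened in a coordinate in which the dynamics is nearly a translation. Here the dynamics acts by $s\mapsto s-1$ on the logarithmic potential $s$ of external rays. In Section~\ref{section:ray} we prove that for bounded type the ray landing at the critical value, parametrized by $1/s$, is a quasisymmetric arc. Each passage contains a preimage of this ray.

Task \ref{task:b} is carried out in Section~\ref{section:realization}. The quasisymmetric ray allows us to build finitely many quasiconformal model maps. We insert them into all limbs by conformal pullback, which does not increase the distortion.

\section{Preliminaries}\label{section:prelim}

\subsection{Quasiconformal maps}
We use the standard theory of quasiconformal and quasisymmetric maps from \cite{LV73,Hei01}. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Constants may depend on $\theta$ and $\theta'$. The length of an interval $I$ is denoted by $|I|$ and the upper half-plane by $\Hyp$.

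An increasing homeomorphism between intervals is quasisymmetric if and only if adjacent intervals of equal length have images of comparable length. If $H\colon\R\to\R$ is increasing and quasisymmetric, then its \textit{Beurling--Ahlfors extension}
\begin{equation}\label{eq:BA}
G(x+iy)=\frac{1+i}2\int_0^1H(x+uy)\,du+\frac{1-i}2\int_0^1H(x-uy)\,du
\end{equation}
is a quasiconformal self-map of $\Hyp$ \cite{BA56}. The extension commutes with increasing affine maps on both sides, and $G(x+iy)$ depends only on the values of $H$ in $[x-y,x+y]$.

A quasisymmetric embedding of a compact interval into $\C$ extends to a quasiconformal map of $\C$. This follows from \eqref{eq:BA} and Rickman's theorem \cite{Ric66} that a quasiarc is the image of a segment under a quasiconformal map of the plane.

\subsection{The Julia set}\label{section:julia}
Fix an irrational $\theta\in(0,1)$ such that $J=J_\theta$ is locally connected. Let $P=P_\theta$, let $K$ be its filled Julia set, and let $v$ be its critical value. Objects associated with a second parameter $\theta'$ will carry a prime. The description below is classical; see \cite{BS94,Pet96}.

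By a theorem of Douady and Sullivan \cite[Section 18]{Mil06}, the map $P$ has a Siegel disk $\Delta$, and $\partial\Delta$ is a Jordan curve through the critical point. Let $\eta\colon\bar\D\to\bar\Delta$ be the linearizing map with $\eta(1)=v$ and set $\psi(z)=\eta(e^{-2\pi iz})$. Then
$$P(\psi(z))=\psi(z-\theta)\quad\text{for }\Im z\leq0.$$
For $n\geq1$ let $x_n\in(0,1)$ be the fractional part of $n\theta$. Thus $\psi(x_1)$ is the critical point and $P^{\circ n}(\psi(x_n))=v$.

The B\"ottcher coordinate gives a holomorphic covering $\Psi\colon\Hyp\to\C\setminus K$ of period $1$ that extends continuously to $\R$. We normalize it by a real translation so that $\Psi(0)=v$. Then $P\circ\Psi=\Psi\circ\sigma$, where $\sigma(\zeta)=2\zeta+\mathrm{const}$. The \textit{ray} of angle $t$ is $\Psi(t+i(0,\infty))$. We set
$$W=\C\setminus\Psi(i[0,\infty))\quad\text{and}\quad\Sigma=\{\zeta\in\Hyp:0<\Re\zeta<1\}.$$

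Let $W_1$ be the component of $P^{-1}(W)$ that does not contain $\Delta$. Pulling it back along $\psi(x_2),\psi(x_3),\dots$ we obtain disjoint regions $W_n$ outside $\bar\Delta$. The region $W_n$ is bounded by two rays that land at $\psi(x_n)$, and $P^{\circ n}\colon W_n\to W$ is conformal. The angles of the rays in $W_n$ form an open interval $I_n\subset(0,1)$ of length $2^{-n}$, called a \textit{gap}.

The gaps are ordered as the points $x_n$ and have total length $1$. Hence $\cC=[0,1]\setminus\bigcup_nI_n$ is a Cantor set of length zero. There is a continuous non-decreasing surjection $p\colon[0,1]\to[0,1]$ whose only non-trivial fibers are $p^{-1}(x_n)=\bar{I_n}$, and by continuity $\Psi=\psi\circ p$ on $\cC$. It follows that only one ray lands at $v$, that only two rays land at $\psi(x_n)$, and that $\cC$ is the set of angles of the rays landing on $\partial\Delta$.

Let $A_n$ be the increasing affine map from $(0,1)$ onto $I_n$, extended to $\C$. Then $P^{\circ n}\circ\Psi\circ A_n=\Psi$. For a finite sequence $w=(n_1,\dots,n_l)$ of positive integers we set
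$$|w|=n_1+\dots+n_l,\qquad A_w=A_{n_1}\circ\dots\circ A_{n_l},\qquad I_w=A_w((0,1)).$$
Let $U_w$ be the image of $\Delta$ under the corresponding composition of the inverse branches $W\to W_{n_j}$, with $U_\emptyset=\Delta$. The sets $U_w$ are the bounded Fatou components, and the rays landing on $\partial U_w$ have angles in $A_w(\cC)$.

A point $z\in\partial U_w$ has \textit{coordinate} $x\in\R/\Z$ if $P^{\circ|w|}(z)=\psi(x)$. For $w\neq\emptyset$, the point with coordinate $0$ is the \textit{root} of $U_w$. The root of $U_{(w,n)}$ is the point of $\partial U_w$ with coordinate $x_n$. There are no other contacts between bounded Fatou components, so their contact graph is a tree.

\begin{lemma}\label{lemma:dense}
Every interval $E\subset[0,1]$ contains an interval $I_w$ with $|I_w|\geq|E|/6$.
\end{lemma}
\begin{proof}
Let $n$ be minimal with $3\cdot2^{-n}\leq|E|$. There are $2^{n-1}$ sequences with $|w|=n$, and the intervals $\bar{I_w}$ are disjoint. Their endpoints are therefore all of the $2^n$ equally spaced solutions of $\sigma^{\circ n}(t)=0$ in $\R/\Z$. One of them lies in the closed middle third of $E$.
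\end{proof}

\subsection{Cells and admissible maps}\label{section:cells}
We call the points of $x_n+\Z$ \textit{marked points of index $n$}. The \textit{oldest point} of an open interval of length at most $1$ is its marked point of least index.

Remove from $\R$ the marked points of index at most $m$ and take the component containing $0$. As $m\geq1$ increases we obtain a strictly decreasing sequence of \textit{central intervals} $(-b_k,a_k)$, $k\geq0$. Let $q_k$ and $r_k$ be the indices of $a_k$ and $-b_k$. These numbers obey the Euclidean algorithm, as in the proof of the three-distance theorem \cite{Sos58}. Namely, $(a_0,b_0,q_0,r_0)=(\theta,1-\theta,1,1)$ and
\begin{equation}\label{eq:euclid}
(a_{k+1},b_{k+1},q_{k+1},r_{k+1})=
\begin{cases}
(a_k-b_k,\,b_k,\,q_k+r_k,\,r_k)&\text{if }a_k>b_k,\\
(a_k,\,b_k-a_k,\,q_k,\,q_k+r_k)&\text{if }a_k<b_k.
\end{cases}
\end{equation}
The first case occurs exactly when $\omega_k=\sL$ in \eqref{eq:word}. Note that $a_kr_k+b_kq_k=1$ and that the word $\omega_k\omega_{k+1}\cdots$ determines the ratio $a_k/b_k$.

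A \textit{cell} is a component of $(0,1)\setminus\{x_1,\dots,x_m\}$ for some $m\geq0$. Equivalently, if $0$ and $1$ are given index $0$, a cell is an interval whose endpoints have smaller index than all marked points inside. The oldest point of a cell cuts it into two cells, its left and right \textit{children}.

Let $(-b_k,a_k)$ be the central interval for a given $m$. Then the cell with oldest point $x_m$ is $(x_m-a_k,x_m+b_k)$, and its endpoints have indices $m-q_k$ and $m-r_k$. We say that this cell has \textit{rank} $k$ and \textit{word} $\omega_k\omega_{k+1}\cdots$. The rank is determined by the length $a_k+b_k$.

For an infinite word $\xi$, let $\xi^{\sL}$ be the part that follows the first $\sL$ and let $\xi^{\sR}$ be the part that follows the first $\sR$. If $j\geq k$ is minimal with $\omega_j=\sL$, then $a_k=a_{j+1}+b_{j+1}$ by \eqref{eq:euclid}. So the left child of a cell of rank $k$ has rank $j+1$. The same holds on the right with $\sR$. In particular,
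\begin{equation}\label{eq:children}
\text{the children of a cell with word $\xi$ have words $\xi^{\sL}$ and $\xi^{\sR}$.}
\end{equation}

An increasing homeomorphism $h$ of $[0,1]$ is \textit{admissible} for $(\theta,\theta')$ if $[0,1]$ can be subdivided into finitely many cells for $\theta$, each of which is mapped affinely onto a cell for $\theta'$ with the same word. Such a map takes the descendants of these cells to cells with the same words. Hence $h(x_n)=x'_{\pi(n)}$ for a bijection $\pi$ of the positive integers.

\section{Pairs of touching Fatou components}\label{section:pairs}

\subsection{The obstruction at a contact point}
In this subsection we extend $\cC$ periodically to $\R$, and we extend $p$ by $p(t+1)=p(t)+1$.

\begin{lemma}\label{lemma:oldest}
Let $B,B'\subset\R$ be compact intervals. Let $H\colon p^{-1}(B)\to(p')^{-1}(B')$ be an increasing quasisymmetric homeomorphism such that $H(t)\in\cC'$ if and only if $t\in\cC$. Define $h\colon B\to B'$ by $h\circ p=p'\circ H$. Then for every sufficiently short open interval $I\subset B$, the map $h$ takes the oldest point of $I$ to the oldest point of $h(I)$.
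\end{lemma}
\begin{proof}
Let $N\geq2$. If $I$ is short enough, then the indices of its marked points differ from each other by at least $N$. Let $E\subset p^{-1}(I)$ be the gap over the oldest point. The rest of $p^{-1}(I)$ consists of two intervals adjacent to $E$, of total length at most $2^{1-N}|E|$. If $N$ is large, quasisymmetry implies that $H(E)$ occupies more than half of $(p')^{-1}(h(I))$. It is thus the longest gap there, so it lies over the oldest point of $h(I)$.
\end{proof}

For the rest of the section, let $\phi$ be a quasiconformal map of $\widehat\C$ with $\phi(J)=J'$. The basin of infinity is the only Fatou component whose boundary is the whole Julia set, so $\phi$ takes one basin of infinity onto the other. Hence there is an orientation-preserving quasisymmetric map $H$ of $\R/\Z$ with $\phi\circ\Psi=\Psi'\circ H$. For a bounded Fatou component $U$, let $h_U$ be the homeomorphism of $\R/\Z$ that represents $\phi\colon\partial U\to\partial\phi(U)$ in coordinates.

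\begin{proposition}\label{prop:pair}
Let $U,V$ be distinct bounded Fatou components that touch at a point with coordinate $x$ on $\partial U$ and coordinate $y$ on $\partial V$. Then there exists $d\in\Z$ such that for all large $k$ we have $\omega'_{k+d}=\omega_k$ and
$$h_U(x+a_k)=h_U(x)+a'_{k+d},\qquad h_V(y-b_k)=h_V(y)-b'_{k+d}.$$
In particular, if $h_U$ is affine to the right of $x$ and $h_V$ is affine to the left of $y$, then the two slopes are equal.
\end{proposition}
\begin{proof}
Two rays land at the contact point. Let $t$ be the angle of the one that is approached from the right by rays landing on $\partial U$ and from the left by rays landing on $\partial V$. Let $n$ be such that $P^{\circ n}$ maps the contact point to $v$. Near $t$, the map $\sigma^{\circ n}$ takes the set of angles of rays landing on $\partial U\cup\partial V$ onto a neighborhood of $0$ in $\cC$. The function $p\circ\sigma^{\circ n}$ measures the coordinate of the landing point minus $x$ on the right of $t$, and minus $y$ on the left of $t$.

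The same description holds at $H(t)$ for the pair $\phi(U),\phi(V)$. After these affine changes of variable, Lemma~\ref{lemma:oldest} applies near $0$ to the map
$$h(u)=\begin{cases}h_U(x+u)-h_U(x),&u\geq0,\\ h_V(y+u)-h_V(y),&u\leq0,\end{cases}$$
and to its inverse.

A short interval around $0$ is central exactly when each endpoint becomes the oldest point after the interval is slightly extended beyond that endpoint. Thus $h$ and $h^{-1}$ preserve short central intervals. These form nested sequences, so there is $d$ with $h((-b_k,a_k))=(-b'_{k+d},a'_{k+d})$ for large $k$. The letter $\omega_k$ records which endpoint moves at step $k$, so $\omega'_{k+d}=\omega_k$ for large $k$. Finally, this gives $a'_{k+d}/a_k=b'_{k+d}/b_k$, which proves the last claim.
\end{proof}

\subsection{Equivalences are piecewise affine}

\begin{proposition}\label{prop:affine}
For every bounded Fatou component $U$, the map $h_U$ is locally piecewise affine outside a set of at most two points. For all but finitely many $U$, it fixes $0$ and is admissible for $(\theta,\theta')$.
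\end{proposition}
\begin{proof}
Let $U=U_w$, $\phi(U)=U'_{w'}$, and $h=h_U$. Let $B\subset(0,1)$ be a compact interval with $0\notin h(B)$. Then Lemma~\ref{lemma:oldest} applies to $(A'_{w'})^{-1}\circ H\circ A_w$ on $p^{-1}(B)$. If $U$ is not on the finite path from $\Delta$ to $\phi^{-1}(\Delta')$ in the contact tree, then $\phi$ maps the root of $U$ to the root of $\phi(U)$, and we may take $B=[0,1]$ instead.

Let $I$ be a sufficiently short cell whose closure lies in the interior of $B$ relative to $[0,1]$. It suffices to show that $h$ maps each child of $I$ affinely onto a cell with the same word. By Lemma~\ref{lemma:oldest}, applied to slight extensions of $I$, the interval $h(I)$ is a cell. By the same lemma, $h$ takes left and right children to left and right children, for $I$ and all its descendants.

By Proposition~\ref{prop:pair}, the words $\omega$ and $\omega'$ have a common tail. We shift the numbering of $\omega'$ so that $\omega'_j=\omega_j$ for $j\geq k_0$. If $\omega$ is eventually periodic, with minimal period $N$, we also arrange that it is periodic from $k_0$ on. Since $I$ is short, the ranks $k$ and $k'$ of $I$ and $h(I)$ are at least $k_0$.

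The $m$-th leftmost descendant of $I$ has length $a_j$, where $j$ is the position of the $m$-th letter $\sL$ counted from position $k$. The left endpoint of $I$ is the coordinate of a contact point. Proposition~\ref{prop:pair} at this point gives an integer $d$ such that, for large $m$, the $m$-th letter $\sL$ counted from $k'$ has position $j+d$. Here $d=0$ if $\omega$ is not eventually periodic, and $d\in N\Z$ otherwise. The right endpoint of $I$ gives the same conclusion for the letter $\sR$, possibly with another $d$.

If $\omega$ is not eventually periodic, then there is no $\sL$ and no $\sR$ between positions $k$ and $k'$. Thus $k=k'$.

If $\omega$ is eventually periodic, reduce $k'$ modulo $N$ so that $k\leq k'<k+N$. Then the block $\omega_k\cdots\omega_{k'-1}$ contains all or none of the letters $\sL$ of a period, and all or none of the letters $\sR$. If the block is not empty, the period is $\sL^\mu\sR^\nu$, and the words of $I$ and $h(I)$ are $(\sL^\mu\sR^\nu)^\infty$ and $(\sR^\nu\sL^\mu)^\infty$ in some order. These two words $\xi$ have the same $\xi^{\sL}$ and the same $\xi^{\sR}$.

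In every case, \eqref{eq:children} shows that each child of $I$ has the same word as its image. All its descendants are then cut in the same ratios as their images. Since marked points are dense, $h$ is affine on each child.
\end{proof}

\section{Admissible maps}\label{section:admissible}

Admissible maps resemble the elements of the Thompson groups with quadratic slopes studied by Cleary \cite{Cle95}. Thompson-like groups were introduced in the study of the Basilica by Belk--Forrest \cite{BF15}; see also \cite{LM18}. Our maps must preserve a one-sided orbit of a rotation, and this makes them rare.

\subsection{Existence}

\begin{proposition}\label{prop:trivial}
Suppose that $\theta$ is not exceptional and that $h$ is admissible for $(\theta,\theta')$. Then $h$ is the identity and $\theta'=\theta$.
\end{proposition}
\begin{proof}
It suffices to show that all slopes of $h$ are equal. Indeed, $h$ is then the identity, so $\theta\equiv m\theta'$ and $\theta'\equiv n\theta$ modulo $1$ for some $m,n\geq1$. This forces $m=n=1$.

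Suppose first that $\omega$ is not eventually periodic. If a cell of rank $k$ for $\theta$ and a cell of rank $k'$ for $\theta'$ have the same word, then $k'-k$ is uniquely determined. By \eqref{eq:euclid}, the ratio of their lengths does not depend on $k$, so all slopes are equal.

Suppose now that $\omega$ is eventually periodic. As $\theta$ is not exceptional, a minimal period, read cyclically, has at least two runs of each letter. We call the shifts of the periodic tail \textit{periodic words}. A periodic word is a \textit{left} or a \textit{right} word according to whether it is preceded by $\sL$ or by $\sR$ in the period. If $\xi$ is periodic, then $\xi^{\sL}$ is a left word and $\xi^{\sR}$ is a right word.

We claim that a periodic word $\xi$ is determined by the pair $(\xi^{\sL},\xi^{\sR})$. Two distinct words with the same pair must start with different letters, so they have the forms $\xi_1=\sL^\mu\sR\,\xi^{\sR}$ and $\xi_2=\sR^\nu\sL\,\xi^{\sL}$ with $\mu,\nu\geq1$. Also $\xi_1=\sL\,\xi^{\sL}$ and $\xi_2=\sR\,\xi^{\sR}$. Hence $\xi_1=\sL^\mu\xi_2=\sL^\mu\sR^\nu\xi_1$, which is excluded.

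Next, we define a subdivision of $[0,1]$ into \textit{basic cells}, all of which have periodic words. If $\omega$ is periodic, the only basic cell is $(0,1)$. Otherwise, write $\omega=\omega_0\cdots\omega_k\xi$ with $\xi$ periodic and $k$ minimal, and keep cutting cells of rank at most $k$ until none is left. The resulting cells have length $a_k$ if they are left children and $b_k$ if they are right children. If $\omega_k=\sR$, their words are $\xi^{\sL}$ and $\xi$, which are distinct left words. If $\omega_k=\sL$, their words are $\xi$ and $\xi^{\sR}$, which are distinct right words. In particular, a basic cell with a left word is never next to a basic cell with a right word.

Choose a subdivision for $h$ that refines the basic subdivisions in both the source and the target, with as few cells as possible. Suppose that on one side it is not the basic subdivision. Then on that side two adjacent cells are the children of a cell contained in a basic cell. Let $E_1,E_2$ be the corresponding adjacent cells on the other side. They have a left word and a right word, respectively, so they are not both basic.

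Assume that $E_1$ is not basic; the other case is symmetric. Then $E_1$ is a left child inside a basic cell. The cell $E_2$ is either its sibling or a leftmost descendant of its sibling. In the latter case $E_2$ would have a left word, so $E_1$ and $E_2$ are siblings. By the claim, the parents on the two sides have the same word, and $h$ is affine between them. This contradicts the minimality of the subdivision.

Thus $h$ maps basic cells affinely onto basic cells with the same words. If there is only one basic cell, we are done. Otherwise, the sequence of words determines $\omega_k$ and $\xi$: either all words are left words, $\omega_k=\sR$, and $\xi$ is the last one, or all are right words, $\omega_k=\sL$, and $\xi$ is the first one. So the ratio $a_k/b_k$ of the two lengths is the same on both sides, and all slopes of $h$ are equal.
\end{proof}

\begin{proposition}\label{prop:invariant}
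Suppose that $\theta$ is exceptional. An admissible map for $(\theta,\theta')$ exists if and only if $\theta'$ is exceptional of the same type and $\inv(\theta')=\inv(\theta)$.
\end{proposition}
\begin{proof}
An admissible map forces $\omega$ and $\omega'$ to have a common tail, so we may assume that both numbers have type $(\mu,\nu)$. Let $\xi_0=(\sL^\mu\sR^\nu)^\infty$. For each word $\xi=u\xi_0$, the rule \eqref{eq:rule} produces a pair $(\alpha,\beta)$, and we write $\inv(\xi)=\alpha\beta$. The rule gives $\alpha=\inv(\xi^{\sL})$ and $\beta=\inv(\xi^{\sR})$. By \eqref{eq:children}, $\inv(\theta)$ is the ordered product of the invariants of the cells in any subdivision of $[0,1]$. This proves the necessity.

For the sufficiency, let $S$ be the semigroup generated by symbols $[\xi]$, one for each word $\xi=u\xi_0$, with the relations $[\xi]=[\xi^{\sL}][\xi^{\sR}]$. Let $X_*=[\xi_0^{\sL}]$ and $Y_*=[\xi_0^{\sR}]$. When a letter is added in front of $\xi$, the pair $([\xi^{\sL}],[\xi^{\sR}])$ changes according to \eqref{eq:rule}. The words $\xi_0$, $\sR^\nu\xi_0$, and $\sL^\mu\sR^\nu\xi_0$ all have the pair $(X_*,Y_*)$. Therefore
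$$X_*^\nu Y_*=Y_*\quad\text{and}\quad X_*Y_*^\mu=X_*.$$
It follows that $X_*^\nu=X_*^\nu Y_*^\mu=Y_*^\mu$ and that this element is a two-sided identity for $X_*$ and $Y_*$. So there is a semigroup homomorphism $\mathcal G_{\mu,\nu}\to S$ that takes $\inv(\xi)$ to $[\xi]$. If $\inv(\theta)=\inv(\theta')$, then $[\omega]=[\omega']$ in $S$.

An \textit{expansion} of a string of symbols is the result of repeatedly replacing a symbol $[\xi]$ with $[\xi^{\sL}][\xi^{\sR}]$. Any two expansions of a string have a common expansion. Hence having a common expansion is a congruence, and it contains the defining relations of $S$. Thus $[\omega]$ and $[\omega']$ have a common expansion. By \eqref{eq:children}, this gives two subdivisions into cells with the same sequence of words, and hence an admissible map.
\end{proof}

\subsection{Slopes and indices}
By Proposition~\ref{prop:pair}, the slopes on the two walls of a passage must agree. We therefore need admissible maps with prescribed slopes at the endpoints.

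\begin{lemma}\label{lemma:family}
Suppose that $\theta$ is exceptional and that an admissible map for $(\theta,\theta')$ exists. Then there is a finite set $\cS\subset(0,\infty)$, with at least two elements, that has the following property. For each $\kappa=(\kappa_0,\kappa_1)\in\cS^2$ there is an admissible map $h_\kappa$ with slope $\kappa_0$ at $0$, slope $\kappa_1$ at $1$, and all slopes in $\cS$.
\end{lemma}
\begin{proof}
Write $\omega=u(\sL^\mu\sR^\nu)^\infty$, where $u$ has $k$ letters. Let $X_m$ and $Y_m$ stand for cells that have the ranks of the left and the right child of a cell of rank $k+m(\mu+\nu)$. Their words do not depend on $m$, and their lengths are multiplied by a constant $\rho\in(0,1)$ when $m$ increases by $1$. By \eqref{eq:euclid}, we have the subdivisions
$$X_m=X_{m+1}Y_m^\mu\quad\text{and}\quad Y_m=X_{m+1}^\nu Y_{m+1}.$$
Applying them repeatedly we obtain two subdivisions of each of $X_0$ and $Y_0$:
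\begin{align*}
X_0&=X_1^\nu X_2Y_1^{\mu+1}Y_0^{\mu-1}=X_2^{\nu+1}Y_2Y_1^{\mu-1}Y_0^\mu,\\
Y_0&=X_1^{\nu-1}X_2^{\nu+1}Y_2Y_1^\mu=X_1^\nu X_2^{\nu-1}X_3Y_2^{\mu+1}.
\end{align*}
In each line the two subdivisions have the same sequence of words. Matching them gives self-maps of $X_0$ and $Y_0$ with slopes in $\{\rho^{-1},1,\rho\}$. The first has slope $\rho$ at the left end and the second has slope $\rho$ at the right end. The same maps act on $X_m$ and $Y_m$ for every $m$.

The slopes of the given admissible map $h$ lie in a single coset of $\rho^{\Z}$. Suppose that they lie in $\{c\rho^j:|j|<N\}$, and let $\cS=\{c\rho^j:|j|\leq N\}$. For all large $m$ there is a cell $X_m$ with endpoint $0$. Precompose $h$ on such a cell with the above self-map or its inverse. This multiplies the slope at $0$ by $\rho^{\pm1}$, and all new slopes are within a factor $\rho^{\pm1}$ of the old slope at $0$. Repeating this in one direction, we reach any prescribed value in $\cS$ without leaving $\cS$. We argue in the same way at $1$, using $Y_m$.
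\end{proof}

\begin{lemma}\label{lemma:index}
Suppose that an admissible map takes a cell $I$ affinely, with slope $1/\lambda$, onto a cell with the same word. Then $\pi(n)-\lambda n$ is an affine function of $x_n\in\bar I$. If $0$ or $1$ is an endpoint of $I$, then this affine function vanishes there.
\end{lemma}
\begin{proof}
Let $k$ and $k'$ be the ranks of $I$ and its image. Let $M$ be the linear map that takes the vectors $(a_k,q_k),(-b_k,r_k)$ to $(a'_{k'},q'_{k'}),(-b'_{k'},r'_{k'})$. It multiplies the first coordinate by $1/\lambda$ and has determinant $1$, so $M(x,n)=(x/\lambda,cx+\lambda n)$ for some $c\in\R$. The two words agree, so by \eqref{eq:euclid} the map $M$ takes the vectors of rank $k+j$ to those of rank $k'+j$ for all $j\geq0$.

Represent $x_n$ by $(x_n,n)$, and represent $0$ and $1$ by $(0,0)$ and $(1,0)$. The oldest point of a cell of rank $j$ differs from its endpoints by $(a_j,q_j)$ and $(-b_j,r_j)$. By induction on the descendants of $I$, the map $(x_n,n)\mapsto(x'_{\pi(n)},\pi(n))$ is affine on $\bar I$, with linear part $M$ and with the convention $\pi(0)=0$.
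\end{proof}

\section{The ray at the critical value}\label{section:ray}

In this section $\theta$ has bounded type. Then any $n$ consecutive points of an orbit of the rotation by $\theta$ cut $\R/\Z$ into arcs of length comparable to $1/n$. Moreover, $\Delta$ is a quasidisk by the theorem of Douady, Ghys, Herman, and \'Swi\c{a}tek; see \cite{Dou87,McM98}. We extend $\eta$ to a quasiconformal map of $\C$. Then $\psi$ is defined on $\C$ and is uniformly quasisymmetric on small disks centered on $\R$.

Let $\Omega=\C\setminus\bar\Delta=\psi(\Hyp)$, equipped with its hyperbolic metric. The \textit{height} of $\psi(z)$ is $\Im z$. Let $d$ be the path metric on $\Hyp$ obtained by lifting the metric of $\Omega$ under $\psi$. Quasiconformal self-maps of $\Hyp$ are quasi-isometries. Hence $d$ is quasi-isometric to the usual hyperbolic metric, and $d$-geodesics stay within bounded distance of the usual ones.

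For $t\in\cC$ and $s\geq0$ we set
$$\gamma_t(s)=\Psi(t+i2^{-s}),\quad\text{so that}\quad P(\gamma_t(s+1))=\gamma_{\sigma(t)}(s).$$
Our goal is the following statement.

\begin{proposition}\label{prop:ray}
The map $\Gamma(\tau)=\gamma_0(1/\tau)$, with $\Gamma(0)=v$, is a quasisymmetric embedding of $[0,\tau_0]$ into $\C$ for some $\tau_0>0$.
\end{proposition}

\subsection{Position of the rays}
The map $P^{\circ n}\colon P^{-n}(\Omega)\to\Omega$ is a covering and $P^{-n}(\Omega)\subset\Omega$. So the norm $\|DP^{\circ n}\|$, measured in the metric of $\Omega$, is at least $1$. The next lemma is a variant of estimates of McMullen \cite[Sections 3--4]{McM98}.

\begin{lemma}\label{lemma:expansion}
Let $n\geq1$ and $z\in P^{-n}(\Omega)$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{exp:1} If $P^{\circ n}(z)$ has height at least $\delta_1/n$, then $z$ has height at least $\delta_2/n$, where $\delta_2=\delta_2(\delta_1)>0$.
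\item\label{exp:2} If the height of $z$ lies in $[\delta/n,M]$, then $\|DP^{\circ n}(z)\|\geq1+\varepsilon$, where $\varepsilon=\varepsilon(\delta,M)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The critical values of $P^{\circ n}$ are $\psi(-j\theta)$, $0\leq j<n$. We may assume that $\delta_1$ is so small that for each $x\in\R$ the region $D=\psi(B(x-n\theta,\delta_1/n))$ is a Jordan region containing at most one of them. Let $V$ be the component of $P^{-n}(D)$ that contains $\psi(x)$. Then $P^{\circ n}\colon V\to D$ has degree at most $2$.

The preimage in $V$ of $\psi(B(x-n\theta,\delta_1/(2n)))$ has a component that contains the arc $\psi((x-\delta_1/(2n),x+\delta_1/(2n)))$. This component is surrounded in $V$ by an annulus of modulus bounded below. Hence $V$ contains a round disk centered at $\psi(x)$ whose radius $r$ is comparable to the diameter of that arc. By quasisymmetry, $V\supset\psi(B(x,\delta_2/n))$. This proves \ref{exp:1}.

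Now fix $\delta_1$ and take $x=x_j$ with $1\leq j\leq n$. Then the degree is $2$, and the deck involution $\iota$ of $V$ fixes $\psi(x_j)$ with derivative $-1$. By Koebe's distortion theorem, $\iota$ is uniformly bi-Lipschitz on $B(\psi(x_j),r/2)$. As $\Delta$ is a quasidisk, this disk contains a disk in $\Delta$ of radius comparable to $r$. Its image under $\iota$ lies in $P^{-n}(\Delta)$. The image is disjoint from $\Delta$, because $P^{\circ n}$ is injective on $\Delta$. Thus $\Omega\cap P^{-n}(\Delta)$ has a point within bounded hyperbolic distance of $\psi(x_j+i/n)$.

Let $z$ be as in \ref{exp:2}. Choose $m\leq n$ such that $1/m$ is comparable to the height of $z$. Then $z$ is within bounded distance of $\psi(x_j+i/m)$ for some $j\leq m$. By the previous paragraph, it is within bounded distance of a point of $\Omega\setminus P^{-n}(\Omega)$. The norm $\|DP^{\circ n}(z)\|$ is the ratio of the hyperbolic densities of $P^{-n}(\Omega)$ and $\Omega$ at $z$. Comparison with a punctured disk in the universal cover of $\Omega$ gives \ref{exp:2}.
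\end{proof}

Let $\widetilde\gamma_t$ be the lift of $\gamma_t$ under $\psi$ that converges to $p(t)$ as $s\to\infty$.

\begin{lemma}\label{lemma:position}
We have $d(\widetilde\gamma_t(s),p(t)+i/s)\lesssim1$ for all $t\in\cC$ and $s\geq1$.
\end{lemma}
\begin{proof}
Let $D(s)$ be the supremum of this distance over $t\in\cC$. By compactness, $D$ is bounded on bounded intervals. The iterate $P^{\circ\lfloor s\rfloor}$ maps $\gamma_t(s)$ into a fixed compact subset of $\Omega$, so Lemma~\ref{lemma:expansion}~\ref{exp:1} gives
\begin{equation}\label{eq:height}
\Im\widetilde\gamma_t(s)\gtrsim1/s.
\end{equation}

Let $s\geq2$, $n=\lfloor s/2\rfloor$, and $s_1=s-n$. Let $t_1\in\cC$ be congruent to $\sigma^{\circ n}(t)$ modulo $1$, and set $x=p(t)$ and $y=p(t_1)$. Let $Q\colon\Hyp\to\Hyp$ be the lift of the inverse of $P^{\circ n}$ that takes $\widetilde\gamma_{t_1}(s_1)$ to $\widetilde\gamma_t(s)$. The set $P^{-n}(\bar\Delta)$ is connected, so the inclusion $P^{-n}(\Omega)\subset\Omega$ is a homotopy equivalence and $Q$ is injective. Also, $Q$ is uniformly quasiconformal and does not increase $d$.

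The lifts of the critical values of $P^{\circ n}$ cut $\R$ into intervals of length comparable to $1/n$. We claim that one of them, say $B$, has $y\in\bar B$ and is such that $Q$ extends across $B$ to the lower half-plane as the translation by $x-y$. If $x\notin\{x_1,\dots,x_n\}$, then $P^{\circ n}$ is a local homeomorphism at $\psi(x)$, and we take the interval containing $y$. Otherwise $\psi(y)$ is a critical value. The two intervals adjacent to $y$ then give the two local inverse branches, one for each ray landing at $\psi(x)$. This proves the claim.

Rescale $B$ to unit length. The maps $Q-(x-y)$ become uniformly quasiconformal embeddings of a fixed slit plane that are the identity on the lower half-plane. Such maps form a compact family, and $y+i/s_1$ stays in a compact subset of $\Hyp$. Hence
\begin{equation}\label{eq:model}
d(Q(y+i/s_1),x+i/s)\leq C
\end{equation}
for a constant $C$.

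Let $\alpha$ be the $d$-geodesic from $y+i/s_1$ to $\widetilde\gamma_{t_1}(s_1)$. By \eqref{eq:height}, its points have imaginary part $\gtrsim1/s$. By Lemma~\ref{lemma:expansion}~\ref{exp:1}, so do the points of $Q(\alpha)$. Let $\Lambda>0$, and suppose that $\alpha$ has length at least $\Lambda$. If $s$ is large in terms of $\Lambda$, then the initial piece of $\alpha$ of length $\Lambda$ has imaginary part at most $1$. Its image under $Q$ has bounded imaginary part, since pulling back decreases the Green function of $K$. By Lemma~\ref{lemma:expansion}~\ref{exp:2}, $Q$ contracts this piece by a factor $(1+\varepsilon)^{-1}$, where $\varepsilon$ does not depend on $\Lambda$.

Take $\Lambda=C(1+\varepsilon)/\varepsilon$. Then either $\alpha$ is shorter than $\Lambda$, or $Q$ shortens it by at least $C$. Together with \eqref{eq:model}, this gives $D(s)\leq\max\{\Lambda+C,D(s_1)\}$ for all large $s$. Thus $D$ is bounded.
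\end{proof}

\subsection{Quasisymmetry of the ray}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
For an interval $E=[\tau_2,\tau_1]\subset[0,\tau_0]$, let $E^+$ be its $\varepsilon_0|E|$-neighborhood in $[0,\tau_0]$. We show that if $\varepsilon_0$ and $\tau_0$ are small, then
\begin{equation}\label{eq:weak}
\diam\Gamma(E^+)\lesssim|\Gamma(\tau_1)-\Gamma(\tau_2)|.
\end{equation}
Applying \eqref{eq:weak} a bounded number of times shows that $\Gamma$ is weakly quasisymmetric, and hence quasisymmetric \cite[Theorem 10.19]{Hei01}. Let $s_j=1/\tau_j$ and $\ell=s_2-s_1$. We fix a large constant $\Lambda$ and then a much larger constant $\ell_0$.

Suppose that $s_2\geq\Lambda s_1$. By Lemma~\ref{lemma:position} and the quasisymmetry of $\psi$, we have $|\Gamma(\tau)-v|\simeq|\psi(i\tau)-v|$. For large $\Lambda$ it follows that $|\Gamma(\tau_2)-v|\leq\frac12|\Gamma(\tau_1)-v|$. Also $\diam\Gamma(E^+)\lesssim|\Gamma(\tau_1)-v|$, so \eqref{eq:weak} holds.

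Suppose next that $s_2<\Lambda s_1$. If $\varepsilon_0$ is small, then $\Gamma(E^+)$ lies in the arc
$$\beta=\gamma_0([s_1-\ell/(4\Lambda),\,s_2+\ell/(4\Lambda)]).$$
If $\ell\leq\ell_0$, then \eqref{eq:weak} follows from Koebe's distortion theorem. Indeed, for small $\tau_0$ the map $\Psi$ is univalent on a hyperbolic ball of any prescribed radius around $i2^{-s_1}$.

If $\ell>\ell_0$, we blow up. Since $\ell/\Lambda<s_1$, there is an integer $n\geq0$ with $\ell/(2\Lambda)\leq s_1-n\leq\ell/\Lambda$. The arc $P^{\circ n}(\beta)$ lies on a ray with angle in $\cC$, and its parameters lie in $[\ell/(4\Lambda),2\ell]$. By Lemma~\ref{lemma:position}, it is contained in a hyperbolic ball of $\Omega$ of radius $R=R(\Lambda)$ centered at a point of height $1/\ell$. Moreover, $(s_2-n)/(s_1-n)\geq\Lambda$, so for large $\Lambda$ the images of $\Gamma(\tau_1)$ and $\Gamma(\tau_2)$ have hyperbolic distance at least $1$.

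For large $\ell_0$, the concentric ball of radius $2R$ is an embedded disk in $\Omega$. It carries a univalent branch of $P^{-n}$ that takes $P^{\circ n}(\beta)$ to $\beta$. Koebe's distortion theorem for this branch gives \eqref{eq:weak}.
\end{proof}

\section{Realization of admissible maps}\label{section:realization}

In this section $\theta$ is exceptional and $h_\kappa$, $\kappa\in\cS^2$, are the admissible maps for $(\theta,\theta')$ given by Lemma~\ref{lemma:family}. Both numbers have bounded type. Constants may depend on this finite family.

\begin{proposition}\label{prop:realization}
If $\kappa_0=\kappa_1$, then there is a quasiconformal map $\phi$ of $\widehat\C$ with $\phi(J)=J'$ and $\phi\circ\psi=\psi'\circ h_\kappa$ on $[0,1]$.
\end{proposition}

\subsection{The map on external angles}
Write $h_\kappa(x_n)=x'_{\pi_\kappa(n)}$, and let $\kappa(n)\in\cS^2$ consist of the left and the right slope of $h_\kappa$ at $x_n$. There is a unique family of increasing homeomorphisms $H_\kappa$ of $[0,1]$ such that
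\begin{equation}\label{eq:selfsimilar}
H_\kappa\circ A_n=A'_{\pi_\kappa(n)}\circ H_{\kappa(n)}\quad\text{on $[0,1]$, for all $n\geq1$.}
\end{equation}
Indeed, \eqref{eq:selfsimilar} is a fixed point equation for a contraction, with factor $1/2$, on families of non-decreasing continuous surjections of $[0,1]$. The same construction for the maps $h_\kappa^{-1}$ produces the inverses. Note that $H_\kappa(\cC)=\cC'$ and $p'\circ H_\kappa=h_\kappa\circ p$.

\begin{lemma}\label{lemma:power}
If $E\subset[0,1]$ is an interval with $\dist(0,E)\leq|E|$, then $|H_\kappa(E)|\simeq|E|^{1/\kappa_0}$. The same holds at the endpoint $1$, with exponent $1/\kappa_1$.
\end{lemma}
\begin{proof}
We treat the endpoint $0$ and set $\lambda=1/\kappa_0$. It suffices to prove the lower bound. Indeed, the lower bound for $H_\kappa^{-1}$ gives $H_\kappa(t)\lesssim t^\lambda$, and $E\subset[0,2|E|]$.

By Lemma~\ref{lemma:dense}, $E$ contains an interval $I_w$ with $|I_w|\simeq|E|$. Write $w=(n_1,\dots,n_l)$ and $S_j=n_j+\dots+n_l$. The left endpoint of $I_w$ is at least $2^{S_j-S_1}A_{n_j}(0)$ and at most $2|E|\lesssim2^{-S_1}$. Thus $A_{n_j}(0)\lesssim2^{-S_j}$.

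Since $\theta$ has bounded type, the interval $(0,x_n)$ contains a marked point of index at most $C/x_n$, so $A_n(0)\geq2^{-C/x_n}$. Also $x_n\gtrsim1/n$. Therefore
$$S_j\lesssim1/x_{n_j}\lesssim n_j.$$
As $S_{j+1}=S_j-n_j$, the numbers $S_j$ decrease geometrically. Hence
\begin{equation}\label{eq:sum}
\sum_jx_{n_j}\lesssim\sum_j1/S_j\lesssim1.
\end{equation}

By \eqref{eq:selfsimilar}, $H_\kappa(I_w)=I'_{w'}$ for a sequence $w'=(n'_1,\dots,n'_l)$. As long as $S_j$ exceeds a suitable constant, the point $x_{n_j}$ lies in the first cell of every map of the family. For these $j$, the slope at $0$ remains equal to $\kappa_0$ in the recursion \eqref{eq:selfsimilar}, and Lemma~\ref{lemma:index} gives $n'_j=\lambda n_j+O(x_{n_j})$. The remaining entries of $w$ have bounded sum, and hence so do those of $w'$. By \eqref{eq:sum}, $|w'|=\lambda|w|+O(1)$. Thus $|H_\kappa(E)|\geq2^{-|w'|}\simeq|E|^\lambda$.
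\end{proof}

\begin{lemma}\label{lemma:qs}
Each $H_\kappa$ is quasisymmetric. If $\kappa_0=\kappa_1$, then its extension to $\R$ by $H_\kappa(t+1)=H_\kappa(t)+1$ is also quasisymmetric.
\end{lemma}
\begin{proof}
Let $E_1,E_2\subset[0,1]$ be adjacent closed intervals of length $r$ and let $E=E_1\cup E_2$. We show that $|H_\kappa(E_1)|\simeq|H_\kappa(E_2)|$. By applying \eqref{eq:selfsimilar} finitely many times, we may assume that $E$ meets $\cC$. By compactness, we may assume that $r$ is small.

The gaps over the subdivision points of $h_\kappa$ are then longer than $E$. So $p(E)$ lies in the closure of one cell of the subdivision, say with slope $1/\lambda$, and $E\cap\cC$ lies in the closure of the preimage of that cell under $p$. Let $I_n$ be a gap that meets $E$. By Lemma~\ref{lemma:index}, $\pi_\kappa(n)=\lambda n+O(1)$. At each endpoint of $I_n$ that lies in $E$, the exponent of $H_{\kappa(n)}$ in Lemma~\ref{lemma:power} is $\lambda$.

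Let $j\in\{1,2\}$ and suppose that $F=E_j\cap I_n$ is not empty. Either $F$ is adjacent to an endpoint of $I_n$ in $E$, or $F=E_j$ and there is such an endpoint within distance $r=|F|$. By \eqref{eq:selfsimilar} and Lemma~\ref{lemma:power},
$$|H_\kappa(F)|\simeq2^{-\lambda n}(2^n|F|)^\lambda=|F|^\lambda.$$
All but at most two of these intervals $F$ are entire gaps, whose lengths are distinct powers of $2$. Since $\cC$ and $\cC'$ have length zero, we obtain
$$|H_\kappa(E_j)|\simeq\sum_F|F|^\lambda\simeq\Big(\sum_F|F|\Big)^\lambda=r^\lambda.$$
This proves the first claim. If $\kappa_0=\kappa_1$, then $H_\kappa(r)\simeq1-H_\kappa(1-r)$ by Lemma~\ref{lemma:power}, which gives the second claim.
\end{proof}

\subsection{Model maps}
Extend $H_\kappa$ to $\R$ by odd reflection about $0$ and $1$. The extension is quasisymmetric; let $G_\kappa$ be its Beurling--Ahlfors extension. By symmetry, $G_\kappa$ preserves the strip $\Sigma$ and each of its vertical sides. We set $\Phi_\kappa=\Psi'\circ G_\kappa\circ\Psi^{-1}$ on $\Psi(\Sigma)=W\setminus K$.

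Let $T$ be the open triangle with vertices $0$, $1$, $(1+i)/2$. The set
$$\cT=\Psi(T)\cup(K\setminus\{v\})$$
is a Jordan region in $W$, and its boundary is the image of the two upper sides of $T$. We call a quasiconformal homeomorphism $F\colon W\to W'$ a \textit{$\kappa$-model} if $F=\Phi_\kappa$ on $W\setminus\cT$. Note that $F|_{\cT}$ extends continuously to $v$ with value $v'$. A model is not required to map $J$ to $J'$.

\begin{lemma}\label{lemma:model}
For each $\kappa\in\cS^2$ there exists a $\kappa$-model.
\end{lemma}
\begin{proof}
The map $\Phi_\kappa$ induces a homeomorphism between the circles of prime ends of $W$ and $W'$. We claim that it is quasisymmetric. This is a local property. It holds away from the tip $v$, because there $\Phi_\kappa$ is a quasiconformal extension.

By \eqref{eq:BA}, we have $G_\kappa(iy)=ig(y)$, where $g(y)=y^{-1}\int_0^yH_\kappa$. The quasisymmetry of $H_\kappa$ gives
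$$yg'(y)/g(y)=H_\kappa(y)/g(y)-1\simeq1.$$
So on this side of the slit the boundary map is bi-Lipschitz in the parameter $s=-\log_2y$. It is therefore bi-Lipschitz near $0$ in the parameter $\tau=1/s$. The same holds on the other side.

By Proposition~\ref{prop:ray}, the arcs $\Gamma$ and $\Gamma'$ extend to quasiconformal maps of $\C$. Then $z\mapsto\Gamma(z^2)$ and $z\mapsto\Gamma'(z^2)$ are quasiconformal charts from small upper half-disks to neighborhoods of the tips in $W$ and $W'$. In these charts the boundary map has the form $x\mapsto\pm(k_\pm(x^2))^{1/2}$ for $\pm x\geq0$, where $k_+$ and $k_-$ are bi-Lipschitz and fix $0$. This map is bi-Lipschitz, which proves the claim. Consequently, there is a quasiconformal map $\chi\colon W\to W'$ with the same boundary values as $\Phi_\kappa$.

Choose a quasiconformal map from $T$ onto $\Sigma$ that is the identity on a flatter triangle with the same base. Transported by $\Psi$ and extended by the identity, it gives a quasiconformal map $\Theta\colon\cT\to W$ that is the identity near $K\setminus\{v\}$. The map $\Phi_\kappa\circ\Theta\circ\Phi_\kappa^{-1}$ is the identity near $K'\setminus\{v'\}$. So it also extends by the identity to a quasiconformal map $\Theta'$, from the Jordan region bounded by the image of $\partial\cT$ onto $W'$. The map $(\Theta')^{-1}\circ\chi\circ\Theta$ is quasiconformal on $\cT$ and agrees with $\Phi_\kappa$ on $\partial\cT\setminus\{v\}$. Extending it by $\Phi_\kappa$ gives a $\kappa$-model.
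\end{proof}

\subsection{Uniform bounds under pullback}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
Each $h_\kappa$ is bi-Lipschitz. Its radial extension in the linearizing coordinates is a homeomorphism $E_\kappa\colon\bar\Delta\to\bar{\Delta'}$ that is quasiconformal in $\Delta$. Let $K_0$ bound the distortion of the finitely many maps $E_\kappa$, $G_\kappa$, and of the models from Lemma~\ref{lemma:model}.

Suppose that we are given $K_0$-quasiconformal models $F_\kappa$ for all $\kappa\in\cS^2$. Let $\cT_n\subset W_n$ be the preimage of $\cT$ under $P^{\circ n}$. We define a map on $W$ by
$$\widetilde F_\kappa=\begin{cases}
E_\kappa&\text{on }\bar\Delta\setminus\{v\},\\
\big((P')^{\circ\pi_\kappa(n)}|_{W'_{\pi_\kappa(n)}}\big)^{-1}\circ F_{\kappa(n)}\circ P^{\circ n}&\text{on }\cT_n,\ n\geq1,\\
\Phi_\kappa&\text{elsewhere.}
\end{cases}$$
The last set lies in the basin of infinity, so $\Phi_\kappa$ is defined there. By \eqref{eq:selfsimilar} and the locality of the Beurling--Ahlfors extension,
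\begin{equation}\label{eq:tent}
G_\kappa\circ A_n=A'_{\pi_\kappa(n)}\circ G_{\kappa(n)}\quad\text{on }\bar T.
\end{equation}
Thus the definitions agree on $\partial\cT_n$. They agree on $\partial\Delta$ because $p'\circ H_\kappa=h_\kappa\circ p$. The diameters of $\cT_n$ and of its image tend to $0$, since $\Psi$ and $\Psi'$ are continuous up to $\R$. It follows that $\widetilde F_\kappa$ is a homeomorphism from $W$ onto $W'$.

Away from $\partial\Delta$, the curves $\partial\cT_n$ are piecewise analytic and form a locally finite family. The curve $\partial\Delta$ is a quasicircle. All these curves are removable, so $\widetilde F_\kappa$ is $K_0$-quasiconformal. Since $A_n(T)\subset T$, it is again a $\kappa$-model.

We iterate this procedure and obtain $K_0$-quasiconformal models $F^m_\kappa$, $m\geq1$. By \eqref{eq:tent} and induction, $F^m_\kappa=\Phi_\kappa$ at all points $\Psi(\zeta)$ with $\zeta\in\Sigma$ and $\Im\zeta>2^{-m}$.

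Finally, suppose that $\kappa_0=\kappa_1$. Let $G$ be the Beurling--Ahlfors extension of the periodic extension of $H_\kappa$ from Lemma~\ref{lemma:qs}. It commutes with $\zeta\mapsto\zeta+1$ and agrees with $G_\kappa$ on $\bar T$. So it descends to a quasiconformal map $\Phi\colon\widehat\C\setminus K\to\widehat\C\setminus K'$.

Define $\phi_m=F^m_\kappa$ on $\cT$, $\phi_m(v)=v'$, and $\phi_m=\Phi$ elsewhere. These are uniformly quasiconformal homeomorphisms of $\widehat\C$. They agree with $E_\kappa$ on $\bar\Delta$ and converge to $\Phi$ on $\widehat\C\setminus K$. A subsequence converges to a quasiconformal map $\phi$, which takes the basin of infinity of $P$ onto that of $P'$. Hence $\phi(J)=J'$.
\end{proof}

\section{Proofs of main results}\label{section:proofs}

If $J_\theta$ is locally connected and equivalent to $J_{\theta'}$, then $J_{\theta'}$ is locally connected as well. So Section~\ref{section:pairs} applies to every equivalence considered below.

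\begin{proof}[Proof of Theorem~\ref{theorem:rigid}]
By Propositions~\ref{prop:affine} and \ref{prop:trivial}, we have $\theta'=\theta$, and $h_V$ is the identity for all but finitely many bounded Fatou components $V$. Let $U$ be any bounded Fatou component. The map $h_U$ is locally piecewise affine outside two points. Each affine piece contains in its interior a point of contact with a component $V$ as above, so its slope is $1$ by Proposition~\ref{prop:pair}. Hence $h_U$ is a rotation.

The contact points on $\partial U$ have coordinates $n\theta$, where $n\geq1$ if $U=\Delta$ and $n\geq0$ otherwise. Call the one with the least $n$ the \textit{first} contact point of $U$. A rotation that takes one such set onto another must take the first point to the first point. The first contact point of $\Delta$ is the critical point, and that of any other component is its root. So the critical point is the only point that is the first contact point of two components, namely $\Delta$ and $U_{(1)}$.

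Thus $\phi$ permutes these two components. The involution $z\mapsto-e^{2\pi i\theta}-z$ preserves $J$ and exchanges them, so after composing with it we may assume that $\phi(\Delta)=\Delta$. Then $h_\Delta$ is the identity. By induction along the contact tree, $\phi$ fixes every $\partial U_w$ pointwise. The union of these curves is dense in $J$, so $\phi$ is the identity on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exceptional}]
If the Julia sets are equivalent, then an admissible map for $(\theta,\theta')$ exists by Proposition~\ref{prop:affine}. Conversely, if an admissible map exists, then they are equivalent by Lemma~\ref{lemma:family} and Proposition~\ref{prop:realization}. Proposition~\ref{prop:invariant} now gives the classification.

For the last claim, take $\theta'=\theta$ and apply Proposition~\ref{prop:realization} with $\kappa_0=\kappa_1\neq1$. The resulting symmetry preserves $\partial\Delta$ and fixes $v$, where it has slope $\kappa_0$ in the linearizing coordinate. So it has infinite order.
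\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:examples}]
The golden mean is exceptional of type $(1,1)$ and the group $\mathcal G_{1,1}$ is trivial. So the first claim follows from Theorem~\ref{theorem:exceptional}. For the second claim, let $\xi_0=(\sL^2\sR^2)^\infty$. The words of $\sqrt2-1$, $2-\sqrt2$, and $1/\sqrt2$ are $\sR\xi_0$, $\sL\sR^2\xi_0$, and $\xi_0$. Their invariants are $Y$, $X$, and $XY$, which are distinct in $\mathcal G_{2,2}$.
\end{proof}

\end{document}
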